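# Reconstructing Non-Smooth Curves on Riemannian Manifolds: Lipschitz Regularity Is Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for connecting the samples of a curve in their true order have long required the curve to be smooth, or to have one-sided tangents. We determine how much regularity is needed. We give a polynomial-time algorithm that reads only pairwise geodesic distances and has no input parameter. On any Riemannian manifold, it exactly reconstructs every sufficiently dense sample, however non-uniform, of any finite family of disjoint closed curves that are locally Lipschitz graphs. Conversely, if a curve lacks this property at even one point, then every algorithm fails on arbitrarily small perturbations of it. The stably reconstructible curves are therefore exactly the Lipschitz curves. We also show that every method with a local-feature-size guarantee fails on some Lipschitz curve, and we extend our algorithm to junctions and self-crossings.

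## 1. Introduction

Patterns drawn on surfaces, contours extracted from data and trajectories of rigid bodies are seldom smooth. They have corners, they can be jagged at many scales, and they can cross themselves. When only unordered samples of such a curve are available, the first task is to recover their order.

Marin et al. [MMM24] studied this task on Riemannian manifolds. For a smooth closed curve, they prove that a sparse proximity graph contains the correct edges, provided that the sampling follows the local feature size and is not too uneven. They then extract a tour with a Traveling Salesman heuristic, and leave more general curves and multiple loops for future work.

The local feature size vanishes at a corner, so non-smooth curves need a different kind of guarantee. Giesen [Gie99, Gie00] provided one. If a curve in Euclidean space has one-sided tangents everywhere and no cusp, then the shortest tour of every sufficiently dense sample is the correct polygon. This leaves a basic question: *for which curves can any algorithm offer such a guarantee?*

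We answer this question in every dimension. Our contributions are these:

- we give one algorithm that exactly reconstructs all Lipschitz curves, with any Lipschitz constant and any number of components, from distances alone (Theorem 1), together with a near-linear-time variant (Corollary 1);
- we prove that no other curve can be reconstructed, by any rule, in a way that survives small changes of its points and tangents (Theorem 2);
- we prove that the classical algorithms, including the exact shortest tour, fail on some Lipschitz curves (Proposition 2);
- we extend the method to curves with junctions and self-crossings (Theorem 3).

## 2. Related work

**Smooth curves** are usually treated with the ε-sampling condition of Amenta et al. [ABE98]. Successive algorithms [DK99, OMW16, Bje22] raised the admissible value of ε; see the survey [OPP21]. Shah and Chatterji [SC13] and Marin et al. [MMM24] moved this theory to Riemannian manifolds.

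**Curves with corners** are covered by Giesen's theorem. Althaus and Mehlhorn [AM01] showed, for planar curves, that these shortest tours can be computed in polynomial time, and they also treated open and multiple curves. Dey and Wenger [DW02] and Funke and Ramos [FR01] gave faster planar algorithms. All these guarantees assume one-sided tangents. Rougher shapes are studied in [BO06, CCL09], where the goal is topological and geometric approximation. To our knowledge, exact reconstruction of general Lipschitz curves was not known even in the plane.

**Graphs and self-intersections** were considered by Lenz [Len06] in the plane. Metric graph reconstruction [ACC12, LRW14, BTW21] recovers the topology of a network, even under noise, when suitable scales are supplied. We assume exact samples, require no scale, and also recover the order of the samples through crossings.

**Borrowed tools.** We compare chords with the quadrilateral cosine of Berg and Nikolaev [BN08]. The link between missing chord directions and Lipschitz graphs is classical, and Broomhead and Kirby [BK00] used it for dimension reduction. Our converse combines a diagonal argument in the style of Gold [Gol67] with the standard approximation of paths by zigzags. Our junction test uses the fact that two points can exchange places on a tripod without meeting [AG02].

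## 3. Background and notations

Let $\mathcal M$ be a connected smooth Riemannian manifold of dimension $D\ge2$, without boundary. We write $d$ for its distance and $B(p,r)$ for its open balls. A *curve* $\mathcal C\subset\mathcal M$ is a finite union of disjoint Jordan curves. We orient it for the analysis only.

A *chord* is an ordered pair $e=(p,q)$ of distinct points, and its *reverse* is $\bar e=(q,p)$. In a chart, its direction is $u_e=(q-p)/|q-p|$. A chord $(p,q)$ of an oriented arc is *forward* if $p$ precedes $q$.

**Definition 1.** A compact set $\mathcal X\subset\mathcal M$ is *Lipschitz at* $x$ if some neighborhood of $x$ in $\mathcal X$ is an oriented arc $I$, with $x$ not an endpoint, that has the following property. In some chart there are a unit vector $w$ and a number $\mu>0$ with
$$\langle u_e,w\rangle\ge\mu\quad\text{for all forward chords } e \text{ of } I.\tag{1}$$
A *Lipschitz curve* is a curve that is Lipschitz at all its points.

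Condition (1) says that $I$ is the graph of a Lipschitz map over a line. After shrinking $I$, it does not depend on the chart. It allows arbitrarily sharp corners and a dense set of points without one-sided tangents, but it excludes cusps.

### 3.1. Curve sampling

A *sample* of $\mathcal X$ is a finite set $S\subset\mathcal X$, whose $n$ points we also call samples. Its *gap* $\delta(S)$ is the supremum of the diameters of the arcs in $\mathcal X\setminus S$. On a fixed curve, $\delta(S)\to0$ exactly when $S$ tends to the curve in Hausdorff distance. The graph $G(\mathcal C,S)$ joins the samples that are consecutive along $\mathcal C$.

A *rule* is any map from finite subsets of $\mathcal M$ to graphs. It need not be computable. The following is Giesen's form of guarantee.

**Definition 2.** A rule *reconstructs* $\mathcal C$ if there is $\delta_0>0$ such that it returns $G(\mathcal C,S)$ for every sample with $\delta(S)\le\delta_0$.

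For a smooth planar curve, $\mathrm{lfs}(p)$ is the distance from $p$ to the medial axis. The set $S$ is an *ε-sample* if $d(p,S)<\varepsilon\,\mathrm{lfs}(p)$ at every point $p$ of the curve [ABE98].

### 3.2. Differential geometry

Any single curve is reconstructed by a rule that knows it in advance. A meaningful converse must therefore involve nearby curves.

A *forward tangent* at $p\in\mathcal C$ is a unit tangent vector whose direction is a limit of directions of chords $(p,q_i)$, where $q_i\to p$ from ahead. Let $T(\mathcal C)$ be the set of all forward tangents. It is a subset of the unit tangent bundle, which we give the Sasaki metric.

**Definition 3.** A curve $\mathcal C'$ is an *η-perturbation* of $\mathcal C$ if some orientation-preserving homeomorphism $\mathcal C\to\mathcal C'$ moves each point by less than $\eta$, and the Hausdorff distance between $T(\mathcal C)$ and $T(\mathcal C')$ is less than $\eta$.

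For $C^1$ curves, this is the usual closeness of positions and tangents.

**Definition 4** ([BN08]). The *quadrilateral cosine* of $e=(p,q)$ and $f=(p',q')$ is
$$\operatorname{cosq}(e,f)=\frac{d(p,q')^2+d(q,p')^2-d(p,p')^2-d(q,q')^2}{2\,d(p,q)\,d(p',q')}.$$

We set $\sigma(e,f)=\sqrt{\max(0,\,2-2\operatorname{cosq}(e,f))}$. In Euclidean space, $\sigma(e,f)=|u_e-u_f|$. In any metric space, direct substitution gives $\sigma(e,f)=\sigma(f,e)=\sigma(\bar e,\bar f)$ and
$$\sigma\big((p,z),(y,z)\big)^2=\frac{d(p,y)^2-(d(p,z)-d(y,z))^2}{d(p,z)\,d(y,z)}\le\frac{d(p,y)^2}{d(p,z)\,d(y,z)}.\tag{2}$$

## 4. Method

On a steep Lipschitz curve, the chord between two very close samples can point almost opposite to the local trend of the curve. Its immediate surroundings may not reveal which sample comes first.

We instead compare it with nearby chords of all lengths. The directions of the forward chords of an arc form a connected set, and (1) separates this set from its negative. Clustering the sampled directions therefore orients all chords at once. All proofs are in Appendix A.

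### 4.1. The chord graph

The error of $\sigma$ on a manifold does not depend on the ratio of the lengths of the two chords. This is why we need no uniformity assumption.

**Lemma 1.** *For each compact $E\subset\mathcal M$ there are $R,A>0$ with the following property. If $x\in E$, $r\le R$, and the chords $e,f$ have their endpoints in $B(x,r)$, then in normal coordinates at $x$,*
$$\big|\,\sigma(e,f)-|u_e-u_f|\,\big|\le Ar.$$

**Definition 5.** For $p\in S$ and $t>0$, the *chord graph* $H_p(t)$ has all chords of $S\cap B(p,t)$ as vertices. Two chords are adjacent if $\sigma(e,f)<t$. The *reversal scale* $\tau_p$ is the largest $t\le1$ for which no component of $H_p(t)$ contains both a chord and its reverse.

The graphs grow with $t$, and the maximum exists because the inequalities are strict. Reversal maps each component $F$ of $H_p(\tau_p)$ to a different component $\bar F$. A chord $(p,y)\in F$ is *indecomposable* if no sample $z$ satisfies both $(p,z)\in F$ and $(z,y)\in F$.

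> **Algorithm 1.** For each $p\in S$:
>
> 1. Compute $\tau_p$ and a nearest sample $q\ne p$. If $d(p,q)\ge\tau_p$, report nothing at $p$.
> 2. Otherwise, let $F$ be the component of $(p,q)$ in $H_p(\tau_p)$.
> 3. In each of $F$ and $\bar F$, find a shortest indecomposable chord $(p,y)$, if one exists, and report the edge $\{p,y\}$.
>
> Return all reported edges.

To compute $\tau_p$, weight each pair of chords by the maximum of $\sigma(e,f)$ and the distances from $p$ to the four endpoints. A minimum spanning tree for these weights encodes the components of every $H_p(t)$. This takes $O(n^4)$ operations per sample and $O(n^5)$ in total.

### 4.2. Exact reconstruction of Lipschitz curves

We first give a local sampling condition that makes sense without tangents.

**Definition 6.** For $0<t\le1$, a sample $S\subset\mathcal X$ is *$t$-resolved at* $p\in S$ if there are consistently oriented arcs $J\subset I\subset\mathcal X$, with $p\in J\subset B(p,t)$, such that:

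- **(R1)** $\mathcal X\cap B(p,t)\subset I$, and $\sigma(e,\bar f)\ge t$ for all forward chords $e,f$ of $I$ with endpoints in $B(p,t)$;
- **(R2)** the forward chords of $S\cap J$ lie in one component of $H_p(t)$;
- **(R3)** $p$ has a predecessor and a successor in $S\cap J$, and $S\cap B(p,2h/t)\subset J$, where $h$ is the larger of their distances to $p$.

**Lemma 2.** *Condition (R1) implies $\tau_p\ge t$. If $S$ is $t$-resolved at $p$, then Algorithm 1 reports at $p$ exactly the edges to its two true neighbors.*

Density alone enforces this condition, whatever the set looks like elsewhere.

**Theorem 1.** *Let $\mathcal X\subset\mathcal M$ be compact and Lipschitz at every point of a compact subset $E$. There are $t_0,\delta_0>0$ such that, whenever $\delta(S)\le\delta_0$, each $p\in S\cap E$ has $\tau_p\ge t_0$ and reports exactly its two true neighbors. In particular, Algorithm 1 reconstructs every Lipschitz curve.*

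Since adding samples never increases the gap, a small dense subsample can be used to sort the rest. The price is a smaller $\delta_0$.

**Corollary 1.** *One algorithm reconstructs every Lipschitz curve using $O(n\log^2n)$ distance queries and arithmetic operations.*

As in Giesen's theorem, $\delta_0$ depends on the curve. For piecewise smooth Euclidean curves, the threshold of Algorithm 1 is polynomial in the geometric data and independent of the dimension. We have not optimized the exponent.

**Proposition 1.** *Let $\mathcal C\subset\mathbb R^D$ be piecewise $C^2$ and let $0<\lambda\le1$. Suppose that the curvature is at most $1/\lambda$, each smooth piece has length at least $\lambda$, and any two points at distance $s<\lambda$ are joined by an arc of length at most $s/\lambda$. Then Algorithm 1 returns $G(\mathcal C,S)$ whenever $\delta(S)\le10^{-4}\lambda^9$.*

### 4.3. The limits of reconstruction

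We can now state the characterization.

**Theorem 2.** *For a curve $\mathcal C\subset\mathcal M$, the following are equivalent.*

1. *$\mathcal C$ is a Lipschitz curve.*
2. *For some $\eta>0$, Algorithm 1 reconstructs every η-perturbation of $\mathcal C$.*
3. *For some $\eta>0$, some rule reconstructs every η-perturbation of $\mathcal C$.*

The rule in the third statement may know $\mathcal M$, $\mathcal C$ and the positions of the samples. The perturbation that defeats it differs from $\mathcal C$ only on an arbitrarily small arc.

A better analysis of the classical algorithms could not have given Theorem 1.

**Proposition 2.** *For every $\varepsilon>0$ there is a Lipschitz Jordan curve in $\mathbb R^2$ that is not reconstructed by any rule that is correct on all ε-samples of smooth planar Jordan curves.*

This applies to the algorithms of [ABE98, DK99, OMW16, Bje22]. It also applies to the exact shortest tour, which is correct for $\varepsilon<0.1$ [AM01].

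### 4.4. Junctions and self-crossings

**Definition 7.** A *network* is a compact set that is Lipschitz except at finitely many *junctions*. Near a junction, it consists of at least three regular $C^2$ arcs, the *arms*, which leave the junction with distinct unit tangents. A junction is a *$k$-fold crossing* if these tangents form $k$ opposite pairs. The two arms of such a pair form a *branch*.

The reversal scale detects junctions, and the output of Algorithm 1 estimates the unknown gap. Let $\ell_p$ be the length of the longer edge reported at $p$, or $\tau_p$ if fewer than two are reported. Put $\ell=\max_p\ell_p\le1$. Let $\rho(p)$ be the minimum of $1$ and the distance from $p$ to the junctions.

**Lemma 3.** *For each network there are $c,C>0$ such that, when $\delta=\delta(S)$ is small enough:*

1. *$c\,\rho(p)\le\tau_p\le C(\rho(p)+\sqrt\delta)$ for all $p\in S$;*
2. *every sample with $\rho(p)\ge C\sqrt\delta$ reports its two true neighbors;*
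3. *$c\,\delta\le\ell\le C\sqrt\delta$.*

> **Algorithm 2.**
>
> 1. Run Algorithm 1. Set $r=\ell^{1/4}$ and $\alpha=\ell^{1/8}$.
> 2. Choose a maximal $r$-separated subset $Z$ of $\{p:\tau_p\le\ell^{1/3}\}$. The sets $S\cap B(z,r)$, for $z\in Z$, are the *cores*.
> 3. Keep the edges reported by samples outside the cores. If such a sample $a$ reports a core sample $a'$, call $(a,a')$ an *entry* of that core.
> 4. For each unordered pair of entries $e=(a,a')$ and $f=(b,b')$ of one core with $\sigma(e,\bar f)<\alpha$, replace the two entries by a path from $a$ to $b$ through that core. Among the paths whose steps $g$ all satisfy $\sigma(g,e)<\alpha$, take one with the most vertices, if any exists.

Every admissible step increases $d(\cdot,a)^2-d(\cdot,a')^2$. Step 4 is therefore a longest-path problem in an acyclic graph, and the algorithm runs in polynomial time.

**Theorem 3.** *For every network, the following hold when $\delta=\delta(S)$ is small enough.*

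1. *There is exactly one core per junction, and all edges kept in Step 3 are true edges. Contracting each core after Step 3 gives a graph homeomorphic to the network.*
2. *At a $k$-fold crossing $o$, Step 4 produces one path per branch. It is obtained from the true sequence of samples on that branch by at most $k-1$ deletions and $k-1$ insertions.*
3. *All these paths are exact if no sample $p$ satisfies $0<d(p,o)\le\delta^{21/20}$.*

The excluded distance in the last statement is a vanishing fraction of the gap.

## 5. Applications

### 5.1. Corners and shortest tours

In Giesen's class, the directions of short forward chords converge on the two sides of each point, to vectors $u$ and $v\ne-u$. A chord that straddles the point is a sum of two such chords, so (1) holds with $w=(u+v)/|u+v|$. Theorem 1 thus covers this class. For such Jordan curves in $\mathbb R^D$, the shortest tour of a sufficiently dense sample is $G(\mathcal C,S)$ [Gie99, Gie00]. Corollary 1 computes that tour in near-linear time in every dimension.

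### 5.2. Motions and contours on meshes

In the rigid motion group $SE(3)$, our results order the frames of a closed motion with abrupt turns, without a Voronoi diagram. Moreover, the proofs of Theorems 1 and 3 use the smoothness of $\mathcal M$ only near the curve. They therefore apply to a triangle mesh with its exact intrinsic distance, provided that the curve avoids the vertices and the boundary.

### 5.3. Random samples of self-crossing curves

Suppose that all junctions are crossings. Draw $n$ independent samples from a density, with respect to length, that lies between two positive constants. With probability tending to one, $\delta(S)\le C\log n/n$ for a constant $C$. The probability that some sample lies within $(C\log n/n)^{21/20}$ of a crossing is $O(n(\log n/n)^{21/20})$, which tends to zero. By Theorem 3, Algorithm 2 recovers the entire order with probability tending to one.

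## 6. Conclusions

We have shown that a closed curve can be stably reconstructed from arbitrary dense samples exactly when it is locally a Lipschitz graph. One algorithm handles all such curves on all Riemannian manifolds, and it extends to junctions and crossings.

Our results are theoretical and assume exact samples. They do not reduce the number of samples needed for smooth curves, and by Proposition 2 no algorithm for all Lipschitz curves can keep an ε-sampling guarantee. Sharper density bounds, noisy input, and junctions with non-smooth arms remain to be studied.

## Appendix A. Proofs

### Lemma 1 (comparing chords)

*Proof.* In normal coordinates at $x$, the function $\Phi(y,z)=d(y,z)^2-|y-z|^2$ is smooth near the origin. The metric tensor differs from the identity by $O(|y|^2)$, and small balls are convex. Hence $d(y,z)=(1+O(r^2))|y-z|$ on $B(x,r)$.

It follows that $\Phi=O((|y|+|z|)^4)$. Its derivatives of order at most three thus vanish at the origin, and $\partial_y\partial_z\Phi=O(r^2)$ on $B(x,r)^2$. Integrating over the product of the coordinate segments $[p,q]$ and $[p',q']$ gives
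$$\Phi(p,q')+\Phi(q,p')-\Phi(p,p')-\Phi(q,q')=O(r^2)\,|q-p|\,|q'-p'|.$$

The Euclidean part of the numerator of $\operatorname{cosq}$ is $2\langle q-p,q'-p'\rangle$. Therefore $\operatorname{cosq}(e,f)=\langle u_e,u_f\rangle+O(r^2)$. The claim follows from $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$. The constants are uniform, because $\Phi$ depends smoothly on $x$ and on the orthonormal frame. ∎

### Lemma 2 (resolved samples)

*Proof.* By (R1), every vertex of $H_p(t)$ is a chord of $I$, and no edge joins a forward chord to a backward one. Hence $\tau_p\ge t$, and $H_p(t)$ is a subgraph of $H_p(\tau_p)$.

By (R2), the forward chords of $S\cap J$ lie in one component $F$ of $H_p(\tau_p)$. The backward ones lie in $\bar F\ne F$. By (R3), every sample within distance $h$ of $p$ lies in $J$. This includes the nearest one, so the algorithm uses the components $F$ and $\bar F$.

Let $y$ be the successor of $p$. Suppose that $(p,z)$ and $(z,y)$ both belong to $F$.

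*Case 1: $z\in J$.* Both chords are forward, so $z$ lies strictly between $p$ and $y$. This is impossible.

*Case 2: $z\notin J$.* By (R3), $d(p,z)\ge2h/t$, and so $d(y,z)\ge h/t$. By (2), $\sigma((p,z),(y,z))\le t/\sqrt2<\tau_p$. Thus $F$ contains both $(y,z)$ and $(z,y)$, which is also impossible.

So $(p,y)$ is indecomposable. Consider any other $(p,y')\in F$ with $d(p,y')\le d(p,y)$. Then $y'$ lies in $J$ after $y$, and $(p,y')$ decomposes through $y$. The algorithm therefore selects $y$ in $F$. By symmetry, it selects the predecessor in $\bar F$. ∎

### Theorem 1 (exact reconstruction)

*Proof.* By compactness and Lemma 2, it suffices to prove the following for each $x\in E$: there are $s,t>0$ such that every sample with a small enough gap is $t$-resolved at each of its points in $B(x,s)$. We use normal coordinates at $x$, and take $I,w,\mu$ as in (1).

*Condition (R1).* Choose $t\le\min(1,R/2)$ with $\mathcal X\cap B(x,2t)\subset I$ and $(2A+1)t\le2\mu$. By Lemma 1, forward chords in $B(x,2t)$ satisfy
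$$\sigma(e,\bar f)\ge|u_e+u_f|-2At\ge2\mu-2At\ge t.$$
This gives (R1) at every $p\in B(x,t)$.

Next choose $r\le t/2$ with $Ar\le t/4$, and a compact subarc $J\subset I\cap B(x,r)$ with $x$ in its interior. Choose $s\le r$ so that $\mathcal X\cap B(x,2s)$ lies in the interior of $J$. For $p\in\mathcal X\cap B(x,s)$ we then have $p\in J\subset B(p,t)$.

*Condition (R2).* Let $U$ be the set of directions of the forward chords of $J$. It is connected, being a continuous image of $\{(a,b):0\le a<b\le1\}$. Select finitely many forward chords whose directions are $t/8$-dense in $U$.

Each endpoint of a selected chord lies in a nondegenerate subarc of $J$ so small that moving the endpoints within these subarcs keeps the chord forward and changes its direction by less than $t/8$. When $\delta(S)$ is small, each of these finitely many subarcs contains a sample. Let $U_S\subset U$ be the set of directions of the forward chords of $S\cap J$. The open balls of radius $t/4$ around $U_S$ then cover $U$.

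Since $U$ is connected, any two points of $U_S$ are joined by a chain in $U_S$ with steps shorter than $t/2$. By Lemma 1, each step has $\sigma<3t/4$. This proves (R2).

*Condition (R3).* The endpoints of $J$ are farther than $s$ from $p$. If $\delta(S)\le st/2$, then $p$ has a predecessor and a successor in $J$, and $h\le\delta(S)$. Hence $S\cap B(p,2h/t)\subset\mathcal X\cap B(x,2s)\subset J$. ∎

### Corollary 1 (near-linear time)

*Proof.* Select $S_0\subset S$ of size $m=\lceil(\log n)^{1/5}\rceil$ by repeatedly adding a farthest sample. This takes $O(nm)$ time. The covering radius of $S_0$ in $S$ is at most the least distance between two points of $S_0$, which tends to zero as $m\to\infty$ by compactness. As $\delta(S)\to0$ we have $n\to\infty$, and hence $\delta(S_0)\to0$.

For small $\delta(S)$, Algorithm 1 is therefore exact on every sample containing $S_0$. Run it on $S_0$. Then run it on each $S_0\cup\{y\}$, to find the edge of $G(\mathcal C,S_0)$ that $y$ subdivides. Finally, sort the samples on each edge, comparing $y$ and $z$ by a run on $S_0\cup\{y,z\}$. There are $O(n\log n)$ runs, each of cost $O(m^5)=O(\log n)$. ∎

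### Proposition 1 (an explicit density)

*Proof.* Put $t=\lambda^3/4$ and $L=t\lambda^2/40=\lambda^5/160$, and write $\delta=\delta(S)$. We show that $S$ is $t$-resolved at every $p\in S$.

*Condition (R1).* Let $I$ be the arc of length $\lambda^2/2$ centered at $p$. It contains $\mathcal C\cap B(p,t)$ and at most one corner. If there is a corner, let $u,v$ be its incoming and outgoing unit tangents. Otherwise let $u=v$ be the tangent at $p$.

Applying the last hypothesis to two points at equal small arclength from the corner gives $|u+v|\ge2\lambda$. Thus $w=(u+v)/|u+v|$ satisfies $\langle u,w\rangle=\langle v,w\rangle\ge\lambda$. Each tangent of $I$ is within $\lambda/2$ of $u$ or $v$, so its $w$-component is at least $\lambda/2$.

Consequently, forward chords satisfy $|u_e+u_f|\ge\lambda\ge t$, which is (R1). Also, a subarc of $I$ of length $s$ has a chord of length at least $\lambda s/2$. Since $\lambda L/8>\delta$, every subarc of length $L/4$ has a sample in its interior.

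*Condition (R2).* Suppose first that no corner is within arclength $L/2$ of $p$. Let $J$ be the arc of length $L$ centered at $p$. Any two of its forward directions differ by at most $L/\lambda<t$.

Otherwise, let $J$ be the arc of length $2L$ centered at the corner. Let a forward chord $e$ of $J$ span lengths $a$ before the corner and $b$ after it. Its vector differs from $au+bv$ by at most $(a+b)L/\lambda$, while $|au+bv|\ge\lambda(a+b)$. So $u_e$ is within $2L/\lambda^2=t/20$ of the direction $\pi(e)$ of $au+bv$. The point $\pi(e)$ lies on the shorter great-circle arc from $u$ to $v$.

List $S\cap J$ in order as $s_0,\dots,s_N$, and let $s_j$ be the last sample not beyond the corner. Consider the chain
$$(s_0,s_j),(s_0,s_{j+1}),\dots,(s_0,s_N),(s_1,s_N),\dots,(s_{j+1},s_N).$$
Each member spans arclength at least $L/2$, and so has length at least $\lambda L/4$. By (2), consecutive members have $\sigma\le4\delta/(\lambda L)<t/3$. Their images under $\pi$ run from $u$ to $v$ in steps shorter than $t/2$. Every forward chord of $J$ is thus within $t/20+t/2+t/20<t$ of a member of the chain.

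*Condition (R3).* In both cases, $J\subset I\cap B(p,t)$, and $J$ contains the arc of length $L$ centered at $p$. It therefore contains both neighbors of $p$ and the set $\mathcal C\cap B(p,\lambda L/2)$. Finally, $2h/t\le2\delta/t\le\lambda L/2$. ∎

### Theorem 2 (the characterization)

We use the following mean value property. Tangents are normalized in the chart.

**Claim A.** *If all forward tangents along an arc satisfy $\langle u,w\rangle>\mu>0$, then the arc satisfies (1).*

*Proof.* The cone $K=\{v:\langle v,w\rangle\ge\mu|v|\}$ is closed and convex. Given a forward chord $(p,q)$, let $y$ be the last point of the subarc from $p$ to $q$ with $y-p\in K$. Suppose that $y\ne q$. By compactness of the unit sphere, all $z$ shortly after $y$ satisfy $z-y\in K$. Then $z-p\in K$, a contradiction. ∎

*Proof of 1 ⇒ 2.* Choose finitely many arcs $I_j$ satisfying (1) with data $w_j,\mu_j$. Choose compact arcs $I_j'$ in their interiors, such that the interiors of the $I_j'$ cover $\mathcal C$.

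Let $\varphi:\mathcal C\to\mathcal C'$ be the homeomorphism of an η-perturbation. A forward tangent of $\mathcal C'$ along $\varphi(I_j')$ is within $\eta$ of a forward tangent of $\mathcal C$ based within $2\eta$ of $I'_j$. For small $\eta$, that base point is interior to $I_j$, so the tangent of $\mathcal C'$ has $w_j$-component greater than $\mu_j/2$. By Claim A, $\mathcal C'$ is Lipschitz, and Theorem 1 applies.

*The implication 2 ⇒ 3* is immediate.

*Proof of 3 ⇒ 1.* Suppose that $\mathcal C$ is not Lipschitz at $x$. Fix $\eta>0$ and a rule. We construct an η-perturbation that the rule does not reconstruct, working in a chart at $x$.

Let $T_0$ be the set of vectors based at $x$ in the closure of $T(\mathcal C)$. It is compact and nonempty. Its convex hull contains $0$. Otherwise a linear functional would have a positive lower bound on all forward tangents near $x$, and Claim A would make $\mathcal C$ Lipschitz at $x$.

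Choose an open cone $V\subset\mathbb R^D\setminus\{0\}$ containing $T_0$, not necessarily convex, and an open neighborhood $W$ of $x$ of diameter less than $\eta$. Take them so small that every unit vector based in $W$ with direction in $V$ is within $\eta/2$ of $T_0$.

Since $0\in\operatorname{conv}T_0$ and $V$ is open, $V$ meets every open half-space bounded by a hyperplane through $0$. The convex cone generated by $V$ is thus all of $\mathbb R^D$, so every vector is a finite sum of vectors in $V$. A *$V$-path* is a polygonal path whose edge vectors belong to $V$.

**Claim B.** *Let $O$ be open and convex, and let $a\ne b$ be smooth points of its boundary. There is a simple $V$-path from $a$ to $b$ whose other points lie in $O$.*

*Proof.* Since $V$ meets every open half-space, a short $V$-edge leads from $a$ to a point $a'\in O$, and another leads from a point $b'\in O$ to $b$. Write $b'-a'$ as a sum of vectors in $V$, scale this zigzag by $1/N$, and repeat it $N$ times. For large $N$, the resulting path from $a'$ to $b'$ stays in $O$.

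Among all $V$-paths from $a$ to $b$ through $O$, take one with the fewest edges. If two nonadjacent edges met, we could cut out the loop. If two adjacent edges overlapped, we could merge or cancel them. Both operations reduce the number of edges, so the path is simple. ∎

*Creating a straight piece.* Choose a finite $\eta/2$-dense subset of $T(\mathcal C)$, and an arc $I\subset\mathcal C\cap W$ that avoids its base points. Choose a closed coordinate ball $B_0\subset W$, centered on $I$, that meets $\mathcal C$ only in the interior of $I$. Replace the part of $I$ between its first and last points in $B_0$ by a path from Claim B through the interior of $B_0$. The result is again a curve.

On one edge of the new path, choose disjoint closed balls $B_1,B_2,\ldots\subset B_0$, each meeting the new curve in a diameter. Place them in forward order, shrinking to an interior point $z$ of that edge.

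*Two choices in each ball.* Let $B_k$ have center $m$ and radius $s$, and let its diameter run from $a_k=m-sv$ to $b_k=m+sv$. Take a unit vector $\nu\perp v$, and put $p_k=m+s\nu/2$ and $q_k=m-s\nu/2$.

The functional $\langle\cdot,v-\nu\rangle$ orders these points strictly as $a_k,p_k,q_k,b_k$. Its level sets through $p_k$ and $q_k$ cut the open ball into three open convex pieces. Applying Claim B in each piece gives a simple $V$-path that visits the four points in this order. The functional $\langle\cdot,v+\nu\rangle$ likewise gives a path with order $a_k,q_k,p_k,b_k$.

Replace each diameter by either of its two paths. As the balls shrink to $z$, every sequence of choices gives a curve $\mathcal C'$. It differs from $\mathcal C$ only by replacing an arc inside $W$ with another. Its new forward tangents have directions in $V$, including the one at $z$, after which the curve is straight. The chosen dense subset of $T(\mathcal C)$ still belongs to $T(\mathcal C')$. So $\mathcal C'$ is an η-perturbation.

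*Defeating the rule.* Suppose that the choices in $B_1,\dots,B_{k-1}$ have been made. The curve is then fixed outside the open arc from $a_k$ to $z$. Let $S_k$ consist of $a_k,p_k,q_k,b_k,z$ and a sample of the fixed part with gap at most $1/k$.

Whatever the remaining choices are, $S_k\subset\mathcal C'$ and $\delta(S_k)\to0$. The pair $\{a_k,p_k\}$ is a true edge for exactly one of the two choices in $B_k$. Make the choice for which the rule's output on $S_k$ is wrong. The rule then fails on every $S_k$ for the final curve $\mathcal C'$. ∎

### Proposition 2 (failure of ε-sampling algorithms)

*Proof.* Let $Z$ be a smoothly embedded line that agrees with the $x$-axis outside the unit disk, has no vertical segment, and is not monotone in $x$. Its local feature size is at least some $c\in(0,1]$.

Choose a finite subset $P$ of the part of $Z$ in the closed disk, such that each point of that part is closer than $\varepsilon c$ to $P$. We can arrange that $P$ contains $(\pm1,0)$, has distinct abscissae, and is ordered differently along $Z$ and by abscissa. Let $g$ be a smooth function supported in $(-1,1)$, with $|g|\le1$, whose graph contains $P$.

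Take a smooth Jordan curve that meets $[-2,2]^2$ exactly along the $x$-axis. Let $Q_k$ be the square centered at $(2^{-k},0)$ with half-side $s_k\le2^{-k}/100$. We define two kinds of curves.

- The curve $\mathcal C$ has a copy of the graph of $g$, scaled by $s_j$, in every $Q_j$. It is Lipschitz, because all copies have the same Lipschitz constant.
- The smooth curve $\mathcal C_k$ has those copies in $Q_1,\dots,Q_{k-1}$, a scaled copy of $Z$ in $Q_k$, and no other change.

The curve $\mathcal C_k$ does not depend on $s_j$ for $j>k$. Let $f_k>0$ be its least local feature size. We choose the sizes inductively, so that $s_j<\varepsilon f_k/2$ for all $j>k$.

Within distance $10s_k$ of the center of $Q_k$, the curve $\mathcal C_k$ agrees with the scaled copy of $Z$. Its local feature size on $\mathcal C_k\cap Q_k$ is therefore at least $cs_k$, and the scaled copy $P_k$ of $P$ meets the ε-condition there.

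Let $Y_k$ be $\mathcal C_k$ with the interiors of all $Q_j$, $j\ge k$, removed. Then $Y_k\subset\mathcal C$, and every point of $\mathcal C_k\setminus Q_k$ is within $\varepsilon f_k/2$ of $Y_k$. Adding a fine enough finite subset of $Y_k$ to $P_k$ gives an ε-sample $S_k$ of $\mathcal C_k$. It is also a sample of $\mathcal C$, with gap $O(2^{-k})$.

The two curves visit $P_k$ in different orders between the same endpoints. Hence $G(\mathcal C_k,S_k)\ne G(\mathcal C,S_k)$, and a rule that returns the former does not reconstruct $\mathcal C$. ∎

### Lemma 3 (scales near junctions)

*Proof.* All constants depend only on the network $\mathcal X$. The arms are $C^2$ and have distinct tangents. Together with Lemma 1, this gives small $\rho_0,a>0$ and a constant $C_0\ge1$ with the following property. If $0<\rho(p)<\rho_0$ and $0<s\le a\rho(p)$, then the closed ball of radius $s$ around $p$ meets $\mathcal X$ in an arc of one arm, with both endpoints at distance $s$ from $p$. Its forward chords satisfy
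$$\sigma(e,f)\le C_0s,\qquad\sigma(e,\bar f)\ge1.\tag{3}$$

*Lower bound on $\tau_p$, and part 2.* Theorem 1 handles the compact set where $\rho\ge\rho_0$. For $0<\rho(p)<\rho_0$, put $t=a\rho(p)$ and $b=1/(2C_0)$. Let $I$ and $J$ be the above arcs for the radii $t$ and $bt$. By (3), conditions (R1) and (R2) hold, so $\tau_p\ge a\rho(p)$. Condition (R3) holds when $2\delta/t\le bt$, which is true for $\rho(p)\ge C\sqrt\delta$.

*Upper bound on $\tau_p$.* This is trivial if $\rho(p)=1$. Otherwise, let $o$ be a nearest junction. On three of its arms, choose samples $y_1,y_2,y_3$ at distances between $\sqrt\delta$ and $2\sqrt\delta$ from $o$. Perform the moves
$$(y_1,y_2)\to(y_3,y_2)\to(y_3,y_1)\to(y_2,y_1),$$
each time walking one endpoint from sample to sample along the arc through $o$.

Each step has length at most $\delta$, and the two endpoints stay at least a constant times $\sqrt\delta$ apart. By (2), consecutive chords have $\sigma=O(\sqrt\delta)$. All points involved are within $\rho(p)+O(\sqrt\delta)$ of $p$. Thus a chord is connected to its reverse in $H_p(C(\rho(p)+\sqrt\delta))$.

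*Part 3.* If $\rho(p)\ge C\sqrt\delta$, then $\ell_p\le\delta$ by part 2. Otherwise $\ell_p\le\tau_p=O(\sqrt\delta)$. This is the upper bound.

For the lower bound, remove the samples and junctions from $\mathcal X$. For small $\delta$, an arc without samples contains at most one junction. Hence one of the remaining open arcs has diameter between $\delta/2$ and $\delta$. By (1), the smoothness of the arms, and compactness, its endpoints are at least $c_1\delta$ apart for a constant $c_1>0$. Let $p$ be an endpoint with the larger value of $\rho$. Then $\rho(p)\ge c_1\delta/2$, so $p$ is a sample.

If $\rho(p)\ge\rho_0$, then $p$ reports the other endpoint, and $\ell_p\ge c_1\delta$. Otherwise put $s=\min(bt,c_1\delta/2)$, which is at least a constant times $\delta$. All other samples in $B(p,s)$ lie on one side of $p$. By (3), their chords from $p$ lie in one component of $H_p(\tau_p)$. At most one reported edge is therefore shorter than $s$. Since also $\tau_p\ge s$, we get $\ell_p\ge s$. ∎

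### Theorem 3 (networks and crossings)

*Proof of part 1.* By Lemma 3, as $\delta\to0$,
$$\sqrt\delta=o(\ell^{1/3}),\qquad\ell^{1/3}=o(r),\qquad r=o(\alpha),\qquad\alpha=O(\delta^{1/16}).$$
Each junction has a sample within distance $\delta$, and that sample satisfies $\tau_p\le\ell^{1/3}$. Conversely, every sample with $\tau_p\le\ell^{1/3}$ is within $O(\ell^{1/3})=o(r)$ of a junction. So $Z$ consists of exactly one point $z$ for each junction $o$, with $d(z,o)=o(r)$.

Samples outside the cores have $\rho\ge r/2$, so they report their true neighbors. Each arm leaves $B(z,r)$ exactly once. Indeed, at distances between $r/2$ and $2r$ from $o$, the function $d(z,\cdot)$ has arclength derivative $1-o(1)$ along the arm. Each core thus has one entry per arm. Contracting it amounts to contracting a small star around $o$, which preserves the homeomorphism type.

*Proof of part 2.* Use normal coordinates at the crossing $o$. The entry on an arm with outgoing tangent $u_i$ has direction $-u_i+O(r)$. By Lemma 1, the entries $e,f$ on arms $i,j$ satisfy $\sigma(e,\bar f)=|u_i+u_j|+O(r)$. They are therefore paired exactly when the two arms form a branch.

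Fix a branch, oriented from $a$ to $b$, with tangent $v$ at $o$. Its forward chords in $B(o,2r)$ have direction $v+O(r)$. Its true sequence of samples is thus an admissible path.

In any admissible path, each step has direction within $2\alpha$ of $v$. Such vectors form a convex cone, so the same holds for the chord from any vertex of the path to any later one. This has two consequences.

- The path visits samples of this branch in their true order.
- It contains at most one sample of each other branch, because the chords of that branch stay away from the directions $\pm v$.

So the selected path contains at most $k-1$ samples that are not on this branch. It has at least as many vertices as the true path, so it omits at most $k-1$ true samples. If it contains no foreign sample, it equals the true path.

*Proof of part 3.* Suppose that the path contains a foreign sample $p$. Then $p\ne o$, since $o$ lies on every branch. The path also contains one of the first $k$ samples after $o$ on its own branch. Call it $y$, so that $|y|\le k\delta$.

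Write $\perp$ for the component orthogonal to $v$. Since $p$ lies on another branch, $|p^\perp|\ge c_2|p|$ for a constant $c_2>0$. Also $|y^\perp|=O(r)|y|$. Hence
$$c_2|p|\le|y^\perp|+2\alpha|p-y|\le2\alpha|p|+O(\alpha\delta).$$
It follows that $0<d(p,o)=|p|=O(\delta^{17/16})$. For small $\delta$ this is less than $\delta^{21/20}$, contrary to the hypothesis. ∎
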